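\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Covering the circle along squares, powers and primes\\ beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Dvoretzky's covering problem for arcs centred at the points $q_nx$ modulo one. For squares, we prove that for almost every $x$ and for \emph{every} $y$ the inequality $\|n^2x-y\|<n^{-0.74}$ has infinitely many solutions. Discrepancy estimates give only exponents below $1/2$. For $q_n=n^\theta$, $\theta>1/2$, we obtain an exponent which exceeds $1/2$ and tends to the optimal value $1$ as $\theta\to\infty$. We obtain $0.64$ for the primes, and $0.54$ for every sequence of distinct integers. This answers in part a problem of Hauke, Shubin, Stefanescu and Zafeiropoulos.
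\end{abstract}

\section{Presentation of the problem and results}

In 1956 A. Dvoretzky \cite{dvo} asked when arcs of prescribed lengths $\ell_n$, with independent uniform centres, cover every point of the circle $\T=\R/\Z$ infinitely often. The criterion was found by L.~A. Shepp \cite{shepp}, and the critical order is $\ell_n=1/n$. The question becomes one of Diophantine approximation when the centres are the points $q_nx$, where $(q_n)$ is a fixed sequence and only $x$ is random. The case $q_n=2^n$ was studied by A.-H. Fan, J. Schmeling and S. Troubetzkoy \cite{fst}, and the largest gap of a dilated lacunary sequence was estimated in \cite{ct,stef,py}. Recently M. Hauke, A. Shubin, E. Stefanescu and A. Zafeiropoulos \cite{hssz} proved that arcs of length $C/n$ cover for every lacunary sequence and almost every $x$.

Sequences of polynomial growth are much less understood, apart from $q_n=n$. Problem 1 of \cite{hssz} asks for which lengths and which $x$ covering holds with centres $n^2x$, in particular when $\ell_n=C/n$, and what happens for the centres $n^\theta x$. The difficulty is that the target may depend on $x$. For the single target $0$ and every $x$, A. Zaharescu \cite{zah} reached the exponent $2/3-\eps$ along the squares. For all targets at once, the best exponent we know of is the one supplied by discrepancy bounds.

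We write $\|t\|$ for the distance from $t$ to $\Z$, and we measure covering as follows.

\begin{definition}
Given a real sequence $(q_n)$, the covering exponent $\kappa(x)$ is the supremum of the numbers $\nu$ such that, for every $y\in\T$,
$$\|q_nx-y\|<n^{-\nu}\quad\text{for infinitely many }n.$$
\end{definition}

The Borel--Cantelli lemma gives $\kappa(x)\le1$ for every $x$. For increasing integer sequences, the almost sure discrepancy bound $O(N^{-1/2+\eps})$ of P. Erd\H{o}s, J.~F. Koksma and J.~W.~S. Cassels \cite{ek,cas} gives $\kappa(x)\ge1/2$ almost everywhere.

Our purpose is to go past $1/2$. Section 2 reduces covering to an estimate for local second moments. In sections 3 to 5 we prove the following lower bounds, valid for almost every $x$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
sequence $q_n$ & lower bound for $\kappa(x)$ & \\ \hline
$n^\theta$, $\theta>1/2$ real & positive root of $3t^2+(\theta-1)t-\theta$ & Theorem \ref{real}\\
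$n^2$ & $(1+\sqrt{41})/10=0.7403\ldots$ & Theorem \ref{powers}\\
$n^d$, $d\ge2$ an integer & positive root of $5t^2+(d-3)t-d$ & Theorem \ref{powers}\\
the primes & $(1+\sqrt{17})/8=0.6403\ldots$ & Theorem \ref{primes}\\
any distinct integers & $(\sqrt{41}-1)/10=0.5403\ldots$ & Theorem \ref{all}
\end{tabular}
\end{center}

We also bound the largest gap of $(n^\theta x)_{n\le N}$ (Theorem \ref{gap}), and we observe that lengths $C/n$ suffice along $n^d$ for a residual set of $x$ (Proposition \ref{residual}). Two counting lemmas are proved in the appendices.

These results fall short of a full solution of the problem of \cite{hssz}. For no fixed $\theta$ do we reach $\kappa(x)=1$ almost everywhere, and we do not decide the case $\ell_n=C/n$ for Lebesgue-typical $x$.

The second moment method for dense dilates appears in the work of N. Alon and Y. Peres \cite{ap}, and conditional second moments along a tree of intervals are used in \cite{hssz}. Our widely separated blocks of indices resemble the diminishing ranges of Hardy and Littlewood. The gain here has two sources. We subdivide in $x$ and $y$ simultaneously, and at each step we discard a small set of $x$ in order to control all the targets $y$ at once.

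Throughout, $e(t)=e^{2\pi it}$, the notation $n\sim N$ means $N<n\le2N$, and $|E|$ is the Lebesgue measure of a set $E$. Implied constants may depend on $\eps$ and on the fixed parameters. By the divisor bound we mean that a non-zero integer of size $N^{O(1)}$ has $O(N^\eps)$ divisors.

\section{Covering of the circle and local second moments}

Fix $\sigma\in(0,1)$ and a smooth even function $w$ supported in $[-1,1]$, with $0\le w\le1$ and $w(0)=1$. A \emph{scale} is a pair $(N,H)$, where $N$ is an integer and $1\le H\le N$. A point $(x,y)$ is \emph{vacant} at this scale if $\|q_nx-y\|\ge H^{-\sigma}$ for all $n\sim N$. Put $Q_N=\max(1,|q_1|,\dots,|q_{2N}|)$ and consider the real function
$$Y(x,y)=\frac1N\sum_{n\sim N}\ \sum_{h\ne0}w(h/H)\,e\big(h(q_nx-y)\big).$$

\begin{lemma}\label{detect}
Let $H$ be large enough in terms of $\sigma$. If $(x,y)$ is vacant, $|x'-x|\le(HQ_N)^{-1}$ and $\|y'-y\|\le H^{-1}$, then $Y(x',y')^2\ge1/4$.
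\end{lemma}

\begin{proof}
Poisson summation gives $\sum_{h\in\Z}w(h/H)e(ht)\ll_A H(H\|t\|)^{-A}$ for every $A\ge2$. Each $t=q_nx'-y'$ satisfies $\|t\|\ge H^{-\sigma}-2H^{-1}\ge H^{-\sigma}/2$, so this sum has modulus at most $1/2$ for large $H$. Removing the term $h=0$ leaves $Y(x',y')\le-1/2$.
\end{proof}

From now on $H$ is that large. Let $I=[a,a+1)$ with $a\in\Z$. If $X,B\ge1$ are powers of two, the \emph{grid} $(X,B)$ is the partition of $I\times\T$ into dyadic cells of sides $1/X$ and $1/B$. The grid \emph{attached} to the scale $(N,H)$ is given by the least powers of two that are at least $HQ_N$ and $H$ respectively. We denote by $U(N,H)$ the union of those of its cells which contain a vacant point. By Lemma \ref{detect}, $Y^2\ge1/4$ on $U(N,H)$.

We next estimate the density of $U(N,H)$ in the cells of another grid $(X,B)$. Let
$$\Psi(t)=3\Big(\frac{\sin(\pi t/2)}{\pi t/2}\Big)^2 .$$
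Then $\Psi\ge1$ on $[-1,1]$, and $\widehat\Psi$ is even, takes its values in $[0,6]$ and vanishes outside $[-1,1]$. A \emph{quadruple} will always be an integer quadruple $(h,h',n,n')$ with $0<|h|,|h'|\le H$ and $n,n'\sim N$. Its two frequencies are
$$k=h-h',\qquad j=hq_n-h'q_{n'}.$$
Define
\begin{equation}\label{defV}
D_k(x)=\sum_{h-h'=k}\ \sum_{n,n'\sim N}w(h/H)\,w(h'/H)\,\widehat\Psi(j/X)\,e(jx),\qquad V(x)=\sum_{|k|\le B}|D_k(x)|,
\end{equation}
where $h$ and $h'$ are non-zero.

\begin{lemma}\label{step}
For every cell $R=J\times J'$ of the grid $(X,B)$ and every $x_0\in J$,
$$|R\cap U(N,H)|\le24\,N^{-2}\,V(x_0)\,|R|.$$
\end{lemma}

\begin{proof}
Regard $J'$ as an interval of $\R$ and take $y_0\in J'$. Expanding $Y^2=|Y|^2$, we find
\begin{align*}
\int_RY^2&\le\int_{\R^2}Y(x,y)^2\,\Psi(X(x-x_0))\,\Psi(B(y-y_0))\,dx\,dy\\
&=\frac1{XBN^2}\sum_k\widehat\Psi(k/B)\,e(-ky_0)\,D_k(x_0)\le6N^{-2}V(x_0)|R|.
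\end{align*}
We conclude with the bound $Y^2\ge1/4$ on $U(N,H)$.
\end{proof}

The right-hand side in Lemma \ref{step} does not depend on the position of $J'$. The diagonal quadruples contribute about $HN$ to $V$, and we shall use scales as close to each other as is possible while $V$ keeps this size. For $\nu,\lambda\in(0,1)$ put
\begin{equation}\label{scales}
N_i=2^{\lceil\lambda^{-i}\rceil},\qquad H_i=N_i^\nu .
\end{equation}
For fixed $i_0$ and $C>0$ we have, as $i\to\infty$,
\begin{equation}\label{product}
N_{i-1}\asymp N_i^\lambda,\qquad\prod_{i_0<l\le i}N_l=N_i^{1/(1-\lambda)+o(1)},\qquad C^i=N_i^{o(1)}.
\end{equation}
Let $(X_i,B_i)$ be the grid attached to $(N_i,H_i)$. These grids are nested. Let $V_i$ be the function \eqref{defV} for the scale $(N_i,H_i)$ and the \emph{preceding} grid $(X_{i-1},B_{i-1})$.

\begin{proposition}\label{criterion}
Assume that
\begin{equation}\label{budget}
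1-\nu>\nu(1-\lambda),
\end{equation}
and that $\int_IV_i\ll H_iN_i^{1+\eps}$ for every $\eps>0$. Then $\kappa(x)\ge\nu$ for almost every $x\in I$.
\end{proposition}

\begin{proof}
Choose $\eps>0$ with $1-\nu-2\eps>\nu(1-\lambda)$. Let $E_i$ be the union of the dyadic intervals $J\subset I$ of length $1/X_{i-1}$ on which $V_i>H_iN_i^{1+2\eps}$ everywhere. Markov's inequality gives $|E_i|\ll N_i^{-\eps}$, so almost every $x$ lies in finitely many $E_i$.

Fix a large $i_0$. Set $W_{i_0}=I\times\T$ and
$$W_i=\big(W_{i-1}\cap U(N_i,H_i)\big)\setminus(E_i\times\T)\qquad(i>i_0).$$
Then $W_i$ is a union of cells of the grid $(X_i,B_i)$. We apply Lemma \ref{step} to each cell of $W_{i-1}$ that does not lie above $E_i$, with a point $x_0$ where $V_i(x_0)\le H_iN_i^{1+2\eps}$. This gives
$$|W_i|\le24\,N_i^{\nu-1+2\eps}\,|W_{i-1}|.$$
By \eqref{product}, the projection of $W_i$ onto $I$ has measure at most
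$$B_i|W_i|\le N_i^{\nu-(1-\nu-2\eps)/(1-\lambda)+o(1)}\longrightarrow0 .$$
Hence $\bigcap_iW_i$ projects into a null set, for each choice of $i_0$.

Let $0<\nu_0<\sigma\nu$. Suppose that $x$ lies in finitely many $E_i$, and that some $y$ satisfies $\|q_nx-y\|\ge n^{-\nu_0}$ for all large $n$. Then $(x,y)$ is vacant at the scale $(N_i,H_i)$ for all large $i$, so it belongs to $\bigcap_iW_i$ for some $i_0$. Thus $\kappa(x)\ge\nu_0$ almost everywhere. Finally let $\sigma\uparrow1$ and $\nu_0\uparrow\nu$ along sequences.
\end{proof}

When applying the proposition we abbreviate $N_i,H_i,X_{i-1},B_{i-1},V_i$ to $N,H,X,B,V$. Thus $H=N^\nu$ and $B\asymp N^{\lambda\nu}$, and for $q_n=n^\theta$ we have $X\asymp N^{\lambda(\theta+\nu)}$.

\section{Real powers: estimates via the spacing of fractions}

In this section $q_n=n^\theta$, and we bound $V$ by the number of its terms. The following lemma is a variant, localised in $h-h'$, of a spacing lemma of \'E. Fouvry and H. Iwaniec \cite{fi}. It is proved in Appendix 1.

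\begin{lemma}\label{spacing}
Let $\theta>0$ and $X\le N^\theta/2$. The number of quadruples with $0<|k|\le B$ and $|j|\le X$ is
$$\ll N^\eps B\,(N+XN^{2-\theta}).$$
\end{lemma}

A quadruple with $k=0$ and $|j|\le X$ satisfies either $n=n'$ or $1\le|n-n'|\ll XN^{1-\theta}/|h|$. There are $O(HN+XN^{2-\theta}\log N)$ of these. Consequently, as $N\to\infty$ with $H=o(N)$,
\begin{equation}\label{supV}
B\ll H\ \text{ and }\ BX\ll HN^{\theta-1}\quad\Longrightarrow\quad\sup_xV(x)\ll HN^{1+\eps}.
\end{equation}
Indeed the hypotheses imply $X=o(N^\theta)$, so Lemma \ref{spacing} applies.

\subsection{The covering exponent}

\begin{theorem}\label{real}
Let $\theta>1/2$ and $q_n=n^\theta$. For almost every $x\in\R$,
$$\kappa(x)\ge\alpha_\theta:=\frac{\sqrt{(\theta-1)^2+12\theta}-(\theta-1)}6>\max\Big(\frac12,\ 1-\frac2{\theta+2}\Big).$$
\end{theorem}

\begin{proof}
The number $\alpha_\theta$ is the positive root of $3t^2+(\theta-1)t-\theta$. This polynomial is negative at $1/2$ and at $\theta/(\theta+2)$, and positive at $1$. Take $\nu\in(1/2,\alpha_\theta)$ and
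$$\lambda=\frac{\theta-1+\nu}{\theta+2\nu}\in(0,1).$$
Condition \eqref{budget} reads $(1-\nu)(\theta+2\nu)>\nu(1+\nu)$, which is equivalent to $\nu<\alpha_\theta$. Moreover $BX\asymp N^{\lambda(\theta+2\nu)}=HN^{\theta-1}$. By \eqref{supV}, Proposition \ref{criterion} applies on every interval $I$.
\end{proof}

\subsection{The largest gap}

Keeping $H$ fixed through the iteration gives a statement valid for all large $N$. It improves on the discrepancy bound when $\theta>16$.

\begin{theorem}\label{gap}
Let $\theta>4$. For almost every $x$ and every $\eps>0$, the largest gap between the points $n^\theta x\in\T$, $n\le N$, is $O_{x,\eps}(N^{-1+2/\sqrt\theta+\eps})$.
\end{theorem}

\begin{proof}
Let $\nu=1-2/\sqrt\theta$, let $N$ be a power of two and let $H=N^\nu$. Put $u_l=1-2l/\theta$ and $M_l=\lfloor N^{u_l}\rfloor$ for $0\le l\le m$, where $m$ is the last index with $u_m>\nu$.

We apply Lemma \ref{step} at the scales $(M_m,H),\dots,(M_0,H)$ in this order. We start from the grid $(1,1)$, and afterwards use the grid attached to the preceding scale. The hypotheses of \eqref{supV} hold at each step, because
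$$\nu+\theta u_{l+1}=\theta u_l+\nu-2\le(\theta-1)u_l .$$
We also have
$$\sum_{l=0}^m(u_l-\nu)\ge\int_0^\infty(1-\nu-2t/\theta)_+\,dt=\frac{\theta(1-\nu)^2}4=1 .$$
Hence $\bigcap_lU(M_l,H)$ has measure $O(N^{-1+\eps})$, and its projection onto $I$ has measure $O(N^{\nu-1+\eps})$. For small $\eps$ this is summable over powers of two. So for almost every $x$ and all large such $N$, every $y$ is within $N^{-\sigma\nu}$ of a point $n^\theta x$ with $n\le2N$. Letting $\sigma\uparrow1$ and using monotonicity in $N$ finishes the proof.
\end{proof}

\section{Squares, integer powers and primes}

Suppose now that the $q_n$ are distinct integers, and take $I=[0,1)$. We can then exploit the oscillation of $D_k$. Let $r(k,j)$ be the number of quadruples with frequencies $k$ and $j$.

The function $D_0$ is the convolution of
$$\sum_{h\neq0}w(h/H)^2\Big|\sum_{n\sim N}e(hq_nx)\Big|^2$$
with $X\Psi(X\,\cdot)$. It is therefore non-negative, and its integral over $I$ is at most $12HN$. For $k\ne0$ we separate the constant term of $D_k$ and use the Cauchy--Schwarz inequality and Parseval's identity. This gives
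\begin{equation}\label{parseval}
\int_0^1V\ll HN+\sum_{0<|k|\le B}r(k,0)+\sum_{0<|k|\le B}\Big(\sum_{0<|j|\le X}r(k,j)^2\Big)^{1/2}.
\end{equation}

\subsection{Integer powers}

We use two published results.
\begin{itemize}
\item For non-zero integers $a,b,c$, the equation $au^2+bv^2=c$ has $O_\eps((|abc|P)^\eps)$ integer solutions with $1\le u,v\le P$ (see \cite[Lemma 3.5]{vw}).
\item Let $\Phi$ be an irreducible integral binary form of degree $d\ge3$, and let $c\ne0$ have $\omega(c)$ distinct prime factors. Then $\Phi(u,v)=c$ has $O(d^{1+\omega(c)})$ solutions in coprime integers, with an absolute constant (E. Bombieri and W.~M. Schmidt \cite{bs}).
\end{itemize}

\begin{lemma}\label{thue}
Let $q_n=n^d$ with an integer $d\ge2$. If $j\ne0$, then $r(k,j)\ll HN^\eps$.
\end{lemma}

\begin{proof}
We may assume $|j|\le N^{O(1)}$. There are at most $2H$ choices of $h$, and $h$ determines $h'$. It remains to see that
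$$\Phi(n,n'):=hn^d-h'n'^d=j$$
has $O(N^\eps)$ solutions with $n,n'\sim N$.

For $d=2$ this is the first result above. If $d\ge3$ and $\Phi$ is irreducible over $\mathbb Q$, we sum the second result over the possible values of $\gcd(n,n')$, which divide $j$, and use $d^{\omega(j)}\ll N^\eps$.

Otherwise $\Phi=\Phi_1\Phi_2$ with integral forms of degrees $d_1,d_2\ge1$. They are coprime, since $\Phi$ has no repeated factor. By the divisor bound, the values $c_1=\Phi_1(n,n')$ and $c_2=\Phi_2(n,n')$ can be chosen in $O(N^\eps)$ ways. The non-zero form $c_2^{d_1}\Phi_1^{d_2}-c_1^{d_2}\Phi_2^{d_1}$ then vanishes at $(n,n')$. This leaves $O(1)$ ratios $n/n'$, and each ratio gives at most one positive solution.
\end{proof}

\begin{theorem}\label{powers}
Let $q_n=n^d$ with an integer $d\ge2$. For almost every $x$,
$$\kappa(x)\ge\beta_d:=\frac{\sqrt{(d-3)^2+20d}-(d-3)}{10}.$$
In particular $\beta_2=(1+\sqrt{41})/10>0.74$, $\beta_3=\sqrt{3/5}$ and $\beta_4=4/5$.
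\end{theorem}

\begin{proof}
The number $\beta_d<1$ is the positive root of $5t^2+(d-3)t-d$. Take $\nu\in(0,\beta_d)$ and
$$\lambda=\frac{d+\nu}{d+3\nu}.$$
Condition \eqref{budget} reads $(1-\nu)(d+3\nu)>2\nu^2$, which is equivalent to $\nu<\beta_d$. We have
\begin{equation}\label{B2X}
B^2X\asymp N^{\lambda(d+3\nu)}=HN^d .
\end{equation}
Also $X=o(N^d)$, since $(d+\nu)^2<d(d+3\nu)$.

If $j=0$, the pair $(h,n)$ determines $(h',n')$ up to $O(N^\eps)$ choices by the divisor bound. The first sum in \eqref{parseval} is therefore $O(HN^{1+\eps})$. By the Cauchy--Schwarz inequality and Lemmas \ref{thue} and \ref{spacing}, the square of the second sum is
$$\ll B\cdot HN^\eps\sum_{0<|k|\le B}\ \sum_{|j|\le X}r(k,j)\ll N^{2\eps}\big(B^2HN+B^2HXN^{2-d}\big).$$
This is $O(H^2N^{2+2\eps})$, by \eqref{B2X} and $B\ll H\le N$. Thus $\int_0^1V\ll HN^{1+\eps}$, and Proposition \ref{criterion} applies.
\end{proof}

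For $x$ that is typical in the sense of Baire category, the order $1/n$ follows from an elementary argument.

\begin{proposition}\label{residual}
Let $d\ge2$ be an integer and $p$ a prime not dividing $d$. There is a dense $G_\delta$ set of $x$ such that, for every $y$, the inequality $\|n^dx-y\|<(p+2^{d+1})/n$ has infinitely many solutions.
\end{proposition}

\begin{proof}
By Hensel's lemma, every residue modulo $p^s$ that is congruent to $1$ modulo $p$ is of the form $n^d$ with $n\sim p^s$. If $p\nmid a$, the points $an^d/p^s$ therefore contain a coset of $p^{1-s}\Z/\Z$. If moreover $|x-a/p^s|<p^{-(d+1)s}$, then for every $y$ there is $n\sim p^s$ with
$$\|n^dx-y\|<(p/2+2^d)\,p^{-s}\le(p+2^{d+1})/n .$$
The numbers $x$ having such approximations for infinitely many $s$ form a dense $G_\delta$ set.
\end{proof}

\subsection{Primes and other dense sequences}

\begin{theorem}\label{primes}
Let $(q_n)$ be a sequence of distinct integers with $|q_n|\le n^{1+o(1)}$, for instance the sequence of primes. Then $\kappa(x)\ge(1+\sqrt{17})/8$ for almost every $x$.
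\end{theorem}

\begin{proof}
Let $k\ne0$. The quadruples counted by $r(k,j)$ satisfy
$$h(q_n-q_{n'})=j-kq_{n'}.$$
The right-hand side vanishes for at most one $n'$. In that case $n=n'$, which gives at most $2H$ quadruples. For each other $n'$, the divisor bound leaves $O(N^\eps)$ choices of $(h,n)$. Hence $r(k,j)\ll N^{1+\eps}$, and \eqref{parseval} gives
$$\int_0^1V\ll HN+BX^{1/2}N^{1+\eps}.$$
Take $\lambda=2\nu/(1+3\nu)$. Since $X\le N^{\lambda(1+\nu)+o(1)}$, we get $BX^{1/2}\le HN^{o(1)}$. Condition \eqref{budget} becomes $4\nu^2-\nu-1<0$, which holds for $0<\nu<(1+\sqrt{17})/8$. Proposition \ref{criterion} gives the result.
\end{proof}

\section{Arbitrary sequences of integers}

Without a bound on $q_n$, the grids may be too fine and the divisor bound for $j$ is lost. We replace the grids by products of trigonometric polynomials, and the divisor bound by the following estimate, proved in Appendix 2.

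\begin{lemma}\label{multiplicity}
For any sequence of distinct integers and any $(k,j)\ne(0,0)$,
$$r(k,j)\ll H^{1/2}N^{1+\eps},$$
with a constant depending only on $\eps$.
\end{lemma}

\begin{theorem}\label{all}
Let $(q_n)$ be any sequence of distinct integers. Then $\kappa(x)\ge(\sqrt{41}-1)/10$ for almost every $x$.
\end{theorem}

\begin{proof}
Let $1/2<\nu<(\sqrt{41}-1)/10$, so that $5\nu^2+\nu-2<0$. This inequality allows us to choose $s$ with
$$\frac{2\nu-1}{1-\nu}<s<\frac{2-3\nu}{4\nu},$$
and then $\mu$ with
\begin{equation}\label{mu}
\nu<\mu<\min\big\{(1-\nu)(1+s),\ 1-\nu/2-2\nu s\big\}.
\end{equation}
We use the scales \eqref{scales} with $\lambda=s/(1+s)$, and write $Y_i$ for the function $Y$ at the scale $(N_i,H_i)$. Fix a large $i_0$ and put
$$F_i=\prod_{i_0<l\le i}Y_l^2,\qquad m_i=\int_{\T^2}F_i .$$

The Fourier coefficients of $F_{i-1}$ are non-negative. By \eqref{product}, their sum is
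$$F_{i-1}(0,0)\le\prod_{i_0<l<i}4H_l^2=N_i^{2\nu s+o(1)}.$$
The coefficient of $e(jx-ky)$ in $Y_i^2$ lies between $0$ and $r(k,j)/N_i^2$, and $r(0,0)\le2H_iN_i$. Parseval's identity and Lemma \ref{multiplicity} therefore give
$$m_i\le2N_i^{\nu-1}m_{i-1}+N_i^{2\nu s+\nu/2-1+o(1)}.$$
The numbers $a_i=N_i^\mu m_i$ thus satisfy
$$a_i\ll N_i^{\mu(1-\lambda)+\nu-1}\,a_{i-1}+N_i^{\mu+2\nu s+\nu/2-1+o(1)}.$$
Since $1-\lambda=1/(1+s)$, both powers of $N_i$ tend to zero by \eqref{mu}. Hence $a_i\to0$.

Suppose that $(x,y)$ is vacant at all the scales of index greater than $i_0$. Lemma \ref{detect} gives $F_i(x,y')\ge4^{-i}$ whenever $\|y'-y\|\le1/H_i$, so $\int_\T F_i(x,y')\,dy'\ge4^{-i}/H_i$. By Markov's inequality, the set of $x\in\T$ for which such a $y$ exists has outer measure at most
$$4^iH_im_i=N_i^{\nu-\mu+o(1)}a_i\longrightarrow0 .$$
As in the proof of Proposition \ref{criterion}, taking the union over $i_0$ and letting $\sigma\uparrow1$ gives $\kappa(x)\ge\nu$ almost everywhere.
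\end{proof}

\section*{Appendix 1: proof of Lemma \ref{spacing}}

Put $\Delta=X/N^\theta\le1/2$. The condition $|j|\le X$ forces $h$ and $h'$ to have the same sign, so by symmetry we may assume $h>h'>0$. Dividing by $h'n^\theta$ gives
$$\Big|\frac h{h'}-\Big(\frac{n'}n\Big)^\theta\Big|\le\frac\Delta{h'} .$$
We have $h/h'-1\ge1/h'$, and $t\mapsto t^\theta$ is bi-Lipschitz on $[1/2,2]$. It follows that
$$0<\frac{n'}n-1\ll\frac{h-h'}{h'} .$$

Write $h=fu$, $h'=fu'$, $n=gv$, $n'=gv'$, with $\gcd(u,u')=\gcd(v,v')=1$. Fix $f$, $g$ and powers of two $M,K$ such that
$$M\le u'<2M,\qquad K\le u-u'<2K .$$
Then $K\le B/f$. There are at most $MK$ pairs $(u,u')$. Since $v\le2N/g$ and $1\le v'-v\ll NK/(gM)$, there are $O(N^2K/(g^2M))$ pairs $(v,v')$.

Distinct fractions $u/u'$ are at least $(2M)^{-2}$ apart, and distinct numbers $(v'/v)^\theta$ are $\gg(g/N)^2$ apart. For a quadruple that we count, $u/u'$ and $(v'/v)^\theta$ differ by at most $\Delta/M$. We may choose either of the two pairs first, so the number of quadruples in the class is
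$$\ll\min\Big\{MK\Big(1+\frac{\Delta N^2}{g^2M}\Big),\ \frac{N^2K}{g^2M}\,(1+\Delta M)\Big\}\le\frac{KN}g+\frac{\Delta KN^2}{g^2}.$$
Here we bounded $\min\{MK,\ N^2K/(g^2M)\}$ by the geometric mean. We now use $K\le B/f$ and sum over $f\le H$, $g\le2N$ and the $O(\log^2N)$ pairs $(M,K)$. The total is $O(B(N+\Delta N^2)\log^4N)$, as required. \qed

\section*{Appendix 2: proof of Lemma \ref{multiplicity}}

We begin with a trace inequality. Let $\mathcal S$ be a set of at most $N$ elements of an abelian group, and let $(g_h)$ be a finite family of elements of the group. For even $m$, let $T_m$ be the number of tuples $(h_1,\dots,h_m)$ with
$$g_{h_1}g_{h_2}^{-1}\cdots g_{h_{m-1}}g_{h_m}^{-1}=1 .$$
Define a matrix indexed by $\mathcal S$ by $A(b,b')=\#\{h:\ b'=bg_h\}$. The sum of its entries is at most $N\|A\|_{\rm op}$, and $\|A\|_{\rm op}^m\le\operatorname{tr}\big((AA^{\mathsf T})^{m/2}\big)\le NT_m$. Therefore
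\begin{equation}\tag{A}\label{trace}
\#\{(b,h):\ b\in\mathcal S,\ bg_h\in\mathcal S\}\le N^{1+1/m}\,T_m^{1/m}.
\end{equation}
In each case below we show that $T_m\ll_mH^{m/2}N^\eps$. The lemma then follows from \eqref{trace} with $m$ large.

\medskip\noindent\emph{The case $k=0$, $j\ne0$.} The equation is $q_n=q_{n'}+j/h$. We use the additive group $\mathbb Q$, with $\mathcal S=\{q_n:n\sim N\}$ and $g_h=j/h$. Then $T_m$ counts the solutions of $\sum_i(-1)^i/h_i=0$, and we follow an argument of A.~A. Karatsuba \cite{kar}. A prime that divides one of the $h_i$ must divide another. Hence $|h_1\cdots h_m|$ is a powerful number not exceeding $H^m$. There are $O(H^{m/2})$ such numbers, and each has $O_m(N^\eps)$ factorisations into $m$ integers.

\medskip\noindent\emph{The case $k\ne0$.} We may assume $|k|\le2H$. The integers $b_n=kq_n-j$ are distinct. Multiplying $hq_n-h'q_{n'}=j$ by $k=h-h'$ gives
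$$hb_n=(h-k)\,b_{n'} .$$
If $b_n=0$ then $n=n'$, and this accounts for at most $2H$ quadruples. For the others we use the group $\mathbb Q^\times$, with $\mathcal S$ the set of non-zero $b_n$ and $g_h=h/(h-k)$.

Put $f=\gcd(h,k)$, $u=h/f$ and $u'=u-k/f$. Then $u$ and $u'$ are non-zero and coprime, and $g_h=u/u'$. We split the values of $h$ into $O(N^\eps)$ classes, according to the divisor $f$ of $k$ and to the power of two $M\le H$ for which $M^2\le|uu'|<4M^2$. We apply \eqref{trace} to each class. Within a class we have $\min(|u|,|u'|)<2M$, so $u$ lies in the union of two fixed intervals of length $4M$.

Consider a tuple counted by $T_m$. It satisfies $\prod_is_i=\prod_it_i$, where $(s_i,t_i)$ is $(|u_i|,|u_i'|)$ for odd $i$ and $(|u_i'|,|u_i|)$ for even $i$. Since $s_i$ and $t_i$ are coprime, $s_i$ divides $\prod_{l\ne i}t_l$ and $t_i$ divides $\prod_{l\ne i}s_l$. So $P_i=s_it_i$ divides $\prod_{l\ne i}P_l$. The integers
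$$c_i^-=\gcd\Big(P_i,\prod_{l<i}P_l\Big),\qquad c_i^+=\gcd\Big(P_i,\prod_{l>i}P_l\Big)$$
therefore satisfy $c_i^-c_i^+\ge P_i\ge M^2$. Consequently $c_i^-\ge M$ for at least $m/2$ indices, or $c_i^+\ge M$ for at least $m/2$ indices. We count the tuples of the first kind; those of the second kind are counted in the reverse order.

Fix the set of indices with $c_i^-\ge M$, which can be done in at most $2^m$ ways, and choose $u_1,u_2,\dots$ successively. At one of these indices, $c_i^-$ divides the known integer $\prod_{l<i}P_l\le H^{2m}$. It also factors as $c'c''$, with $c'$ and $c''$ coprime, $c'\mid u_i$ and $c''\mid u_i-k/f$. By the divisor bound there are $O_m(N^{\eps/m})$ choices of $(c',c'')$. Each choice determines $u_i$ modulo $c_i^-\ge M$, and so leaves $O(1)$ values of $u_i$. At each of the remaining indices, of which there are at most $m/2$, there are $O(M)$ values. Hence $T_m\ll_mM^{m/2}N^\eps\le H^{m/2}N^\eps$. \qed

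\end{document}
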